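\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Inequalities of every order for the extreme zeros of classical orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit series whose partial sums give, alternately, upper and lower bounds for a zero of the Jacobi or Laguerre polynomial of degree $k$. The inequalities hold at every order and for all $\alpha,\beta>-1$, and they contain no unspecified constants. For the extreme zeros the $n$th pair of bounds has relative precision $O(k^{-2n})$, and the best pair has relative precision $e^{-(2\pi-o(1))k}$, uniformly in the parameters. This replaces the precision $O(k^{-2/3})$ of Krasikov's uniform inequalities. For our bounds the constant $2\pi$ is best possible.
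\end{abstract}

\noindent{\bf Keywords:} Jacobi polynomials, Laguerre polynomials, zeros, enveloping series, absolute monotonicity.
\footnote{2020 \emph{Mathematics Subject Classification} 33C45, 34C10, 34E20}

\section{Introduction}

Let $x_1<\dots<x_k$ be the zeros of the Jacobi polynomial $P_k^{(\alpha,\beta)}$ or of the Laguerre polynomial $L_k^{(\alpha)}$, where $\alpha,\beta>-1$. The classical estimates of these zeros \cite{szego} were designed mainly for fixed parameters. We are interested in inequalities that stay sharp however $\alpha$ and $\beta$ vary with $k$. Put
\[
r=2k+\alpha+\beta+1,\qquad R=\sqrt{(r^2-(\alpha+\beta)^2)(r^2-(\alpha-\beta)^2)},
\]
\[
A=\frac{\beta^2-\alpha^2-R}{r^2},\qquad B=\frac{\beta^2-\alpha^2+R}{r^2},\qquad
\kappa=\frac{r-|\alpha|-|\beta|}{2}.
\]
Let $A_0,B_0,R_0$ be obtained from $A,B,R$ on replacing $\alpha,\beta,r^2$ by $\alpha+1$, $\beta+1$, $r^2+2\alpha+2\beta+3$. For $\alpha\ge\beta$ and $k\ge5$, Krasikov's inequalities for the least Jacobi zero read
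\begin{equation}\label{kras}
x_1=A_0+\theta\,(1-A_0^2)^{2/3}(2R_0)^{-1/3},\qquad 3<\theta<9 .
\end{equation}
The lower bound is from \cite{k1}. The upper one, with its analogues for $x_k$ and for Laguerre polynomials, is the main result of \cite{k2}; it needs $\beta$ to stay away from $-1$, see Remark \ref{fail}. These inequalities determine the extreme zeros up to a relative error of about $k^{-2/3}$.

Further algebraic bounds were obtained in \cite{dn,dj,nik}. Low order bounds in terms of Bessel or Airy zeros, proved by Sturm comparison, may be found in \cite{cr,gat}. The polynomials themselves have Bessel-type expansions of all orders when the ratios of the parameters to the degree are suitably restricted \cite{bd,d1,d2}. For the zeros of Bessel and Airy functions there are results of a stronger kind. Qu and Wong \cite{qw} showed that two consecutive partial sums of the large order expansion of a Bessel zero enclose it. Nemes \cite{nemes} proved that the expansions of the large zeros of Airy functions, and of cylinder functions of small order, are \emph{enveloping}: any two consecutive partial sums enclose the zero.

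We shall prove that the zeros of Jacobi and Laguerre polynomials have an enveloping expansion in the whole range of the parameters, and that it locates the extreme zeros with a uniformly exponentially small error.

The expansion is built from three functions $F(z)$, $G(z)$ and $w(t)$, specified in the theorems below. Let $(z_-,z_+)\subset(0,\infty)$ be the interval where $F>0$, and define $Z(t)$ by
\begin{equation}\label{defZ}
\int_{z_-}^{Z(t)}\sqrt{F(z)}\,\frac{dz}{z}=\Phi(t):=\int_0^t\frac{\sqrt v\,dv}{2w(v)},\qquad 0\le t<T,
\end{equation}
where $T$ corresponds to $Z=z_+$. Both integrals are elementary. For $t<0$ we use the analytic continuation of $Z$. Put
\begin{equation}\label{defPsi}
D=w\frac{d}{dt},\qquad E=\frac{DZ}{Z},\qquad
\Psi=G(Z)E^2+\tfrac12D^2\log E-\tfrac14(D\log E)^2 .
\end{equation}
With $Kf(t)=4\int_0^1f(v^2t)\,dv$, and primes denoting $d/dt$, define polynomials in an auxiliary variable $s$ by
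\begin{equation}\label{defh}
h_1=K(\Psi/w),\qquad
h_{n+1}=K\Big(\tfrac12(D^2h_n)'+s\,(2\Psi h_n'+\Psi'h_n)\Big),
\end{equation}
\begin{equation}\label{defZn}
Z_0(t,s)=Z(t),\qquad Z_n(t,s)=\sum_{m=1}^n\int_s^1h_m(t,v)\,DZ_{n-m}(t,v)\,dv .
\end{equation}
Finally, let
\[
Z_n(t)=Z_n(t,0),\qquad S_n=Z_0-Z_1+Z_2-\dots+(-1)^nZ_n .
\]
We write $j_{\alpha,i}$ and $a_i$ for the $i$th positive zeros of $J_\alpha(x)$ and $\mathrm{Ai}(-x)$.

\begin{theorem}\label{jac}
Let $\alpha,\beta>-1$ and $1\le i\le k+\min(\beta,0)$. Take
\[
F=\frac{r^2z-(1+z)(\alpha^2+\beta^2z)}{4(1+z)^2},\qquad G=-\frac{z}{4(1+z)^2},\qquad w=\alpha^2+t,
\]
and $t_i=j_{\alpha,i}^2-\alpha^2$. Then $t_i<T$, and for every $n\ge0$ the zeros of $P_k^{(\alpha,\beta)}$ satisfy
\begin{equation}\label{mainj}
S_{2n+1}(t_i)\le\frac{1-x_{k+1-i}}{1+x_{k+1-i}}\le S_{2n}(t_i).
\end{equation}
\end{theorem}

The case $i=1$ gives the largest zero. Interchanging $\alpha$ and $\beta$ and replacing $x$ by $-x$, we get the least one. For $k\ge2$ every zero is covered from at least one end.

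\begin{theorem}\label{lag}
Let $\alpha>-1$, $\nu=2k+\alpha+1$ and $G=0$. In both cases below $t_i<T$, and the inequalities hold for the zeros of $L_k^{(\alpha)}$ and every $n\ge0$.

(i) Let $1\le i\le k$, $4F=2\nu z-z^2-\alpha^2$, $w=\alpha^2+t$ and $t_i=j_{\alpha,i}^2-\alpha^2$. Then
\[
S_{2n+1}(t_i)\le x_i\le S_{2n}(t_i).
\]

(ii) Let $1\le i\le k+\min(\alpha,0)$, $4F=2\nu z^{-1}-z^{-2}-\alpha^2$, $w=1$ and $t_i=4^{1/3}a_i$. Then
\[
S_{2n+1}(t_i)\le 1/x_{k+1-i}\le S_{2n}(t_i).
\]
\end{theorem}

Hermite polynomials correspond to $\alpha=\pm\frac12$. The bounds $S_{n-1}$ and $S_n$ differ by $Z_n$, and the next theorem estimates this gap.

\begin{theorem}\label{size}
(i) Let $0<\delta<1$ and $N=(1-\delta)k-i-1>0$. In each of the three cases above, for all $n\ge1$,
\begin{equation}\label{gap}
0\le\frac{Z_n(t_i)}{Z_0(t_i)}\le C\Big(1-\frac{z_-}{z_+}\Big)\frac{(2n)!}{(2\pi N)^{2n}},
\end{equation}
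where $C$ depends on $\delta$ only. In particular, as $k\to\infty$,
\begin{equation}\label{expo}
\inf_{n\ge1}\frac{Z_n(t_1)}{Z_0(t_1)}\le\Big(1-\frac{z_-}{z_+}\Big)e^{-(2\pi-o(1))k}
\end{equation}
uniformly in $\alpha,\beta>-1$.

(ii) In the Jacobi case $Z_n(t_i)\to\infty$ as $n\to\infty$. If $\alpha,\beta=o(k)$, the left-hand side of (\ref{expo}) equals $e^{-(2\pi+o(1))k}$.
\end{theorem}

Thus for a fixed $k$ the bounds do not shrink to the zero, and $2\pi$ in (\ref{expo}) cannot be increased. The factor $1-z_-/z_+$ is the relative length of the oscillatory interval, which is small when the parameters are much larger than $k$.

Already the first pair of bounds has relative precision $O(k^{-2})$. In the Jacobi case
\begin{equation}\label{Z1}
Z_1=\frac{Z}{24}\left(\frac{3t+5\alpha^2}{t^2}\sqrt{\frac{t}{F(Z)}}-\frac{5ZF'(Z)}{2F(Z)^2}+\frac{\ell(Z)}{F(Z)}\right),
\end{equation}
where $F'=dF/dz$ and
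\[
\ell(z)=\frac{\sigma(\alpha,\beta)-\sigma(\beta,\alpha)z}{1+z},\qquad
\sigma(\alpha,\beta)=1-\frac{2\alpha^2(r^2+\beta^2-\alpha^2)}{R^2}.
\]
For instance, for $k=1$, $\alpha=2$, $\beta=1$ the middle term of (\ref{mainj}) is $3/2$, while $S_1\approx1.496$ and $S_0\approx1.544$. An inequality of the same shape as those in \cite{k2} follows from $S_0$ alone.

\begin{corollary}\label{cor}
Let $k\ge2$, $\alpha>0$, $\beta>-1$ and $c(\alpha)=(j_{\alpha,1}^2-\alpha^2)\alpha^{-4/3}$. The largest zero of $P_k^{(\alpha,\beta)}$ satisfies
\[
x_k\ge B-\frac{c(\alpha)}{(1-\kappa^{-2/3})^2}\,(1-B^2)^{2/3}(2R)^{-1/3}.
\]
\end{corollary}

As $\alpha\to\infty$, $c(\alpha)$ tends to $4^{1/3}a_1=3.7115\ldots$, the constant conjectured in \cite{k2}.

The substitution (\ref{defZ}) is the usual Liouville transformation for a turning point near a double pole \cite{bd,d1}. We also use two classical tools: the formula for the derivative of a zero with respect to a parameter (see \cite{em}), and the third order operator that annihilates products of solutions of a second order equation. The main new point is that $Z$ and $\Psi$ have nonnegative Taylor coefficients for all values of the parameters.

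In Section 2 we derive the inequalities, and an estimate of the gap, for a general equation with this positivity property. Section 3 verifies the property for Jacobi polynomials and contains the proofs in that case. Laguerre polynomials are treated in Section 4 by a passage to the limit.

\section{Enveloping Inequalities}

In this section and the next one $w=\alpha^2+t$, $W=\alpha^2+T$, and \emph{all functions of $t$ are written as functions of $w$}. Thus $D=w\,d/dw$. We set $\Phi(w)=0$ for $0\le w\le\alpha^2$.

Call a function \emph{absolutely monotone} if for $|w|<W$ it is the sum of a power series in $w$ with nonnegative coefficients. This class is closed under sums, products and differentiation. It is also closed under $K$, because
\[
Kf(w)=4\int_0^1f\big(v^2w+(1-v^2)\alpha^2\big)\,dv .
\]
Since $Kt^l=4t^l/(2l+1)$, the inverse of $K$ is $Lf=(2tf'+f)/4$.

Throughout this section $\alpha>-1$, $T>0$, and $Z,\Psi$ are arbitrary absolutely monotone functions with $\Psi(0)=0$. We define $h_n$ and $Z_n$ by (\ref{defh}) and (\ref{defZn}). Then $Lh_n$, $h_n$ and $Z_n$ are absolutely monotone for $0\le s\le1$.

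By (\ref{defZn}), for every smooth curve $w(s)$ in $(0,W)$ and every real $\epsilon$,
\begin{equation}\label{transport}
\frac{d}{ds}\sum_{m=0}^n\epsilon^mZ_m(w(s),s)=
\sum_{m=0}^n\epsilon^m\,DZ_m\cdot\Big(\frac{\dot w}{w}-\sum_{l=1}^{n-m}\epsilon^lh_l\Big),
\end{equation}
where the dot denotes differentiation in $s$. At $s=1$ the sum on the left equals $Z(w(1))$.

Consider the equation
\begin{equation}\label{ode}
D^2Y+QY=0,\qquad Q=\frac{w-\alpha^2}{4}+s\Psi .
\end{equation}
As $\alpha>-1$, it has a unique solution $Y_s=w^{\alpha/2}f(w,s)$ with $f$ analytic for $|w|<W$ and $f(0,s)=1$. The function $f$ is analytic in $s$ as well, and $Y_0$ is a multiple of $J_\alpha(\sqrt w)$.

\begin{lemma}\label{env}
Let $\omega=j_{\alpha,i}^2<W$. Then $Y_1$ has at least $i$ zeros in $(0,W)$, and the $i$th of them, $\omega^*$, satisfies
\[
(-1)^n\big(S_n(\omega)-Z(\omega^*)\big)\ge0,\qquad n\ge0 .
\]
\end{lemma}

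\begin{proof}
The zeros of $Y=Y_s$ in $(0,W)$ are simple, so they depend smoothly on $s$. For such a zero $w(s)$ put
\[
\langle h\rangle=\big(DY(w(s))\big)^{-2}\int_0^{w(s)}hY^2\,dw .
\]
By (\ref{ode}), $D(Y\,D\dot Y-\dot Y\,DY)=-\Psi Y^2$. The expression in parentheses is $O(w^{\alpha+1})$ at the origin. Integrating, and using $\dot w/w=-\dot Y/DY$, we get
\begin{equation}\label{hf}
\dot w/w=-\langle\Psi/w\rangle=-\langle Lh_1\rangle\le0 .
\end{equation}
So the zeros do not move to the right. They cannot collide, and they can neither reach the origin nor emerge from it, since $f(0,s)=1$. Hence the $i$th zero $w(s)$ exists for $0\le s\le1$ and joins $\omega$ to $\omega^*$.

For any $h$ analytic on $[0,W)$, equation (\ref{ode}) gives
\[
D\Big(h(DY)^2-Y\,Dh\,DY+\big(\tfrac12D^2h+Qh\big)Y^2\Big)
=\big(\tfrac12D^3h+2Q\,Dh+h\,DQ\big)Y^2 .
\]
The expression differentiated on the left is $O(w^{\alpha+1})$, because $Q(0)=-\alpha^2/4$ and the terms of order $w^\alpha$ cancel. For $h=h_n$ the right-hand side is $w(Lh_n+Lh_{n+1})Y^2$, by (\ref{defh}). Integration yields
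\[
h_n(w(s),s)=\langle Lh_n\rangle+\langle Lh_{n+1}\rangle .
\]
Together with (\ref{hf}) this gives, for every $p\ge0$,
\[
\frac{\dot w}{w}-\sum_{l=1}^{p}(-1)^lh_l=(-1)^{p+1}\langle Lh_{p+1}\rangle .
\]
Therefore, for $\epsilon=-1$, the right-hand side of (\ref{transport}) equals
\[
(-1)^{n+1}\sum_{m=0}^nDZ_m\cdot\langle Lh_{n-m+1}\rangle .
\]
Every term of the last sum is nonnegative, and it remains to integrate over $0\le s\le1$.
\end{proof}

\begin{lemma}\label{gev}
Suppose that $D^2Y+\Psi Y=0$ has a solution which is positive and analytic on $[0,W)$. Let $0<\eta<1$, $\omega>0$, and assume that
\[
\omega_1:=\max(\omega,\alpha^2)+\eta T<\omega_2:=W-\eta T .
\]
Put $\Lambda=2\Phi(\omega_2)-2\Phi(\omega_1)$ and $\omega'=\omega(1+\eta T/W)$. Then for $n\ge1$
\[
Z_n(\omega)\le C\,n^2\,(2n)!\,\Lambda^{-2n}\big(Z(\omega')-Z(\omega)\big),
\]
where $C$ depends on $\eta$ only.
\end{lemma}

\begin{proof}
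(a) We first bound $\Psi$. For the given solution, $q=-DY/Y$ satisfies $q(0)=0$ and $Dq=\Psi+q^2$. Hence $q(w)\ge\int_0^w\Psi(v)\,dv/v$. If $q(w)>0$, then $-D(1/q)\ge1$ on $[w,W)$, so that $1/q(w)\ge\log(W/w)\ge1-w/W$. Apply both estimates at the point $(w+W)/2$. Since $\Psi(v)/v$ is nondecreasing, we obtain
\begin{equation}\label{psib}
\Psi(w)/w\le4W/(W-w)^2 .
\end{equation}

(b) Next we show that, with $C_1$ depending on $\eta$ only,
\begin{equation}\label{hb}
h_n(\omega_1,s)\le C_1\frac TW\,(2n)!\,\Lambda^{-2n},\qquad 0\le s\le1 .
\end{equation}
Put
\[
T'=(1-\eta)T,\quad \xi=t/T',\quad \gamma=T'/\omega_2,\quad \bar\gamma=1-\gamma,\quad \lambda=T'^{3/2}/\omega_2 .
\]
Then $0<\gamma\le1$ and $w=\omega_2(\gamma\xi+\bar\gamma)$. Absolutely monotone functions expand in powers of $\xi$ with nonnegative coefficients, and these series converge at $\xi=1$. As $\omega_2\ge(1-\eta)W$, inequality (\ref{psib}) gives $\gamma^2\Psi(\omega_2)\le4\eta^{-2}$. It also shows that every coefficient of $h_1$ is at most $16\eta^{-2}\lambda^{-2}T/W$.

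If $h=\sum b_l\xi^l$, the coefficient of $\xi^l$ in $\lambda^2K\big(\frac12(D^2h)'\big)$ is
\[
\frac{2l+2}{2l+1}\Big(\gamma^2(l+1)^2b_{l+1}+\gamma\bar\gamma(l+2)(2l+3)b_{l+2}+\bar\gamma^2(l+2)(l+3)b_{l+3}\Big).
\]
For nonnegative $b_l$, the coefficient of $\xi^l$ in $\lambda^2K(2\Psi h'+\Psi'h)$ does not exceed $8\gamma^2\Psi(\omega_2)\max_{m\le l+1}b_m$. Let $d=7/\eta$, so that
\[
\frac{2l+2}{2l+1}(l+2)(l+3)+\frac{32}{\eta^{2}}\le(l+4)^2+\frac{32}{\eta^{2}}\le(l+d)^2 .
\]
The operator
\[
(\mathcal Pb)_l=(l+d)^2\big(\gamma^2b_{l+1}+2\gamma\bar\gamma\,b_{l+2}+\bar\gamma^2b_{l+3}\big)
\]
preserves the class of nonnegative nondecreasing sequences. By induction, the $l$th coefficient of $h_n$ is therefore at most
\begin{equation}\label{coef}
16\eta^{-2}\,(T/W)\,\lambda^{-2n}\,(\mathcal P^{n-1}\mathbf 1)_l,\qquad \mathbf 1=(1,1,\dots).
\end{equation}

Let $\chi$ be the inverse of the increasing function $\xi^{3/2}/(\gamma\xi+\bar\gamma)$ on $(0,\infty)$; note that $\chi(1)=1$. Fix an integer $p\ge0$, and put $\tau=p+d$ and $\chi_l=\chi((l+d)/\tau)$. Define a positive sequence $b$ by $b_p=1$ and $b_{l-1}=\chi_lb_l$. Then $b_{l+m}\le\chi_l^{-m}b_l$, and so
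\[
(\mathcal Pb)_l\le(l+d)^2\chi_l^{-3}(\gamma\chi_l+\bar\gamma)^2\,b_l=\tau^2b_l .
\]
The $p$th unit sequence $e_p$ is majorized by $b$. Hence $(\mathcal P^{n-1}e_p)_l\le\tau^{2n-2}\chi_{l+1}\cdots\chi_p$ for $l\le p$, while these entries vanish for $l>p$.

Let $\xi_1\in[\eta,1)$ correspond to $\omega_1$. The function $H=\log\max(\xi_1,\chi)$ is nondecreasing on $(0,1]$, with $H\ge\log\eta$ and $H(1)=0$. By Fubini's theorem,
\[
I:=-\int_0^1H(v)\,dv=\int_{\xi_1}^1\frac{\sqrt\xi\,d\xi}{\gamma\xi+\bar\gamma}=\frac\Lambda\lambda,\qquad I\le\log\frac1\eta .
\]
Comparing a sum with the integral, we get for $l\le p$
\[
\xi_1^{\,l}\,\chi_{l+1}\cdots\chi_p\le\exp\sum_{m=1}^pH\Big(\frac{m+d}{\tau}\Big)\le\eta^{-1-d}e^{-I\tau}.
\]
Since $\mathbf 1=\sum e_p$, it follows that
\[
\sum_l(\mathcal P^{n-1}\mathbf 1)_l\,\xi_1^{\,l}
\le\eta^{-1-d}\sum_{p\ge0}(p+d)^{2n-1}e^{-I(p+d)}
\le\eta^{-2-d}\int_0^\infty v^{2n-1}e^{-Iv}\,dv .
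\]
The last integral is $(2n-1)!\,I^{-2n}$, and (\ref{coef}) gives (\ref{hb}).

(c) Fix $n$, and put $\rho=(n^2(2n)!)^{-1/n}$. The sequence $(2m)!\,\rho^m$ is logarithmically convex. It is less than $4/n^2$ for $m=n$, and also for $m=1$, as $(2n)!\ge(2n/e)^{2n}$. Hence $\sum_{m=1}^n(2m)!\,\rho^m\le4/n$. Take
\[
\theta=\min\big(1,n\eta/(8C_1)\big),\qquad \epsilon=\theta\rho\Lambda^2 .
\]
By (\ref{hb}), for $0<w\le\omega_1$,
\[
\sum_{m=1}^n\epsilon^mh_m(w,s)\le\frac{\eta T}{2W}\le\log\frac{\omega'}{\omega}.
\]
As $\omega'\le\omega_1$, the solution of $\dot w/w=\sum_{m=1}^n\epsilon^mh_m$ with $w(0)=\omega$ stays in $[\omega,\omega']$ for $0\le s\le1$. Along it the right-hand side of (\ref{transport}) is nonnegative. Thus
\[
Z(\omega)+\epsilon^nZ_n(\omega)\le Z(\omega').
\]
Since $\theta^{-n}\le\exp(8C_1/\eta)$, the lemma follows.
\end{proof}

\section{Jacobi Polynomials}

Now $F$ and $G$ are as in Theorem \ref{jac}, and $Z,\Psi$ are given by (\ref{defZ}) and (\ref{defPsi}). Under the hypotheses of that theorem
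\begin{equation}\label{kappa}
\kappa=k+\tfrac12+\min(\alpha,0)+\min(\beta,0)>0 .
\end{equation}
In the next two lemmas we treat $r>|\alpha|+|\beta|$ as an independent real parameter. In the variable $u=z/(1+z)=(1-x)/2$ we have
\[
4F=r^2u(1-u)-\alpha^2(1-u)-\beta^2u=r^2(u-u_-)(u_+-u),
\]
where $u_-=(1-B)/2$ and $u_+=(1-A)/2$. Here $0\le u_-<u_+\le1$ and $u_+-u_-=R/r^2$. For $u=Z/(1+Z)$, equation (\ref{defZ}) becomes
\begin{equation}\label{theta}
\Theta(u):=\frac r2\int_{u_-}^u\frac{\sqrt{(v-u_-)(u_+-v)}}{v(1-v)}\,dv=\Phi(w).
\end{equation}
For $\alpha^2<w<W$ define $\varphi\in(0,\pi)$ and $g$ by
\begin{equation}\label{phi}
u=u_-+(u_+-u_-)\sin^2(\varphi/2),\qquad g=\varphi/\sqrt t .
\end{equation}

\begin{lemma}\label{pick}
We have $\Phi(W)=\pi\kappa$. There are $g_\infty\ge0$ and a nonnegative measure $\mu$ on $[W,\infty)$ such that
\begin{equation}\label{stj}
g(w)=g_\infty+\int\frac{d\mu(v)}{v-w}.
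\end{equation}
\end{lemma}

\begin{proof}
Both sides of (\ref{theta}) are Schwarz--Christoffel integrals. The residues of $d\Theta$ at $0,1,\infty$ have moduli $|\alpha|/2$, $|\beta|/2$, $r/2$. Let $u$ run along the real axis from $-\infty$ to $+\infty$. Then $\zeta=\Theta(u)$ descends the line $\Re\zeta=-\pi|\alpha|/2$ for $u<0$, rises from $-i\infty$ to $0$ for $0<u<u_-$, and follows the real axis to $\Theta(u_+)$. It then descends vertically to infinity for $u_+<u<1$, and ascends the line $\Re\zeta=\Theta(u_+)+\pi|\beta|/2$ for $u>1$. If $\alpha$ or $\beta$ vanishes, the corresponding downward channel is absent.

The two outer lines are at distance $\pi r/2$, whence $\Phi(W)=\Theta(u_+)=\pi\kappa$. Moreover, $\Theta$ maps the upper half-plane conformally onto
\[
\Omega=\Big\{-\frac{\pi|\alpha|}2<\Re\zeta<\pi\kappa+\frac{\pi|\beta|}2\Big\}\setminus\{0\le\Re\zeta\le\pi\kappa,\ \Im\zeta\le0\}.
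\]
In the same way the continuation of $\Phi$ from $(\alpha^2,\infty)$ maps the upper half-plane onto
\[
\Omega_0=\{\Re\zeta>-\pi|\alpha|/2\}\setminus\{\Re\zeta\ge0,\ \Im\zeta\le0\}.
\]

As a function of $\zeta$, $\varphi$ maps $\Omega$ onto the half-strip $0<\Re\varphi<\pi$, $\Im\varphi>0$. On the two outer lines $\Re\varphi$ equals $0$ and $\pi$ respectively. Repeated reflection in their upper halves continues $\varphi$ to the whole half-plane $\Im\zeta>0$ and preserves the inequality $\Im\varphi>0$. But
\[
\Omega_0\subset\Omega\cup\{\Im\zeta>0\}.
\]
Hence $\varphi$ is an analytic function of $p=\sqrt t$ in the open first quadrant, with $\Im\varphi>0$.

The part of the boundary of $\Omega_0$ that corresponds to $w<W$ coincides with the part of the boundary of $\Omega$ that corresponds to $u<u_+$. The two domains agree near it, including the end of the left channel, where $w=u=0$. So $\varphi$ has continuous real boundary values for $0\le p<\sqrt T$, and continuous imaginary boundary values on the positive imaginary axis. Reflecting in both axes, we obtain an odd function which maps the upper half-plane into itself and is real and analytic on $(-\sqrt T,\sqrt T)$. By Nevanlinna's representation of such functions \cite[Ch.~II]{don},
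\[
\varphi=g_\infty p+\int_{|v|\ge\sqrt T}\Big(\frac1{v-p}-\frac1v\Big)d\mu_0(v),
\]
with $g_\infty\ge0$ and an even measure $\mu_0\ge0$. Combining $v$ with $-v$ gives (\ref{stj}).
\end{proof}

\begin{lemma}\label{am}
The functions $Z=\sum_{l\ge1}c_lw^l$ and $\Psi=\sum_{l\ge1}\Psi_lw^l$ are absolutely monotone, $c_1>0$, and
\begin{equation}\label{psil}
\Psi_l\ge\frac{2l-1}{8}\Big(\frac{4c_1}{\pi^2}\Big)^l .
\end{equation}
Moreover, $r^2c_1\to1$ as $(\alpha/r,\beta/r)\to(0,0)$.
\end{lemma}

\begin{proof}
We start with analyticity. By (\ref{phi}), $u$ is an entire function of $tg^2$. So it is analytic off $[W,\infty)$, and $u'>0$ on $[\alpha^2,W)$. By (\ref{theta}) and analytic continuation,
\begin{equation}\label{ueq}
r^2(u-u_-)(u_+-u)(Du)^2=t\,u^2(1-u)^2 .
\end{equation}
If $\alpha=0$, then $u(0)=u_-=0$. Let $\alpha\ne0$. On $[0,\alpha^2)$ the function $\varphi$ is imaginary and nonzero, so $u<u_-$, and (\ref{ueq}) gives $u(0)=0$. At any zero of $u$ in $[0,\alpha^2)$, (\ref{ueq}) shows that $(Du/u)^2$ has the finite limit $-t/\alpha^2$. Hence $w=0$ is the only such zero, and it is simple. Using (\ref{ueq}) once more, we get $u'>0$ on $[0,\alpha^2)$. In both cases, therefore, $Z$, $E$ and $\Psi$ are analytic on $[0,W)$, and
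\[
Z(0)=\Psi(0)=0,\qquad Z'>0,\qquad E>0,\qquad E(0)=1 .
\]
By Pringsheim's theorem it is enough to examine the signs of the Taylor coefficients.

For $\alpha^2<w<W$ the value $g(w)$ depends continuously on $(r,\alpha,\beta)$. By (\ref{stj}), $|g(w)|\le g(v)$ whenever $\Re w\le v<W$. By Vitali's theorem, $g$ and $u$ are continuous in the parameters, locally uniformly in the half-plane $\Re w<W$. So $c_l$ and $\Psi_l$ are continuous in the parameters too.

Now fix $\alpha,\beta$ and vary $r$. At a fixed $u$ we have $\partial_rF=ru(1-u)/2$, and so
\[
\partial_r\Theta=\frac12\int_{u_-}^u\frac{dv}{\sqrt{(v-u_-)(u_+-v)}}=\frac\varphi2 .
\]
As $\Phi$ does not depend on $r$ and $D\Phi=\sqrt t/2$, equation (\ref{theta}) gives $\partial_ru=-g\,Du$ for $\alpha^2<w<W$. Integrated in $r$, this is an identity between analytic functions of $w$, so it holds near $w=0$ as well. Thus $-\partial_rZ=g\,DZ$ and $-\partial_r\log E=Dg+g\,D\log E$. Substituting in (\ref{defPsi}) we find
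\[
-\partial_r\Psi=\tfrac12D^3g+2\Psi\,Dg+g\,D\Psi .
\]
Write $g=\sum g_lw^l$, where $g_l\ge0$ by (\ref{stj}). Comparing coefficients gives $-\partial_rc_1=g_0c_1$ and
\[
-c_1^l\,\partial_r\frac{c_l}{c_1^l}=\sum_{m<l}m\,g_{l-m}c_m,\qquad
-c_1^l\,\partial_r\frac{\Psi_l}{c_1^l}=\frac{l^3g_l}2+\sum_{m<l}(2l-m)g_{l-m}\Psi_m .
\]

The functions $Z$ and $\Psi$ do not change if $r,\alpha,\beta,\sqrt w$ are multiplied by a common positive factor. Hence $r^2c_1$, $c_l/c_1^l$ and $\Psi_l/c_1^l$ depend only on $(\alpha/r,\beta/r)$, and as $r\to\infty$ they tend to their values for $\alpha=\beta=0$. In that case $\varphi=2\sqrt w/r$, $c_1=r^{-2}$, and
\[
Z=\tan^2\frac\varphi2,\qquad
\Psi=\frac1{16}\Big(\frac{\varphi^2}{\sin^2\varphi}-1\Big)=\sum_{l\ge1}\frac{(2l-1)\zeta(2l)}{8}\Big(\frac{4c_1w}{\pi^2}\Big)^l ,
\]
where $\zeta$ is Riemann's function. All the coefficients here are positive.

We conclude by induction on $l$. If $c_m,\Psi_m\ge0$ for all $m<l$ and all $r$, then $c_l/c_1^l$ and $\Psi_l/c_1^l$ are nonincreasing in $r$. So they are not less than their limits, which gives $c_l>0$ and (\ref{psil}).
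\end{proof}

\begin{lemma}\label{loc}
Under the hypotheses of Theorem \ref{jac}, $\omega=j_{\alpha,i}^2$ satisfies $\Phi(\omega)\le\pi i$ and
\[
\Phi(W)-\Phi(\omega)>\pi\big(k+\min(\beta,0)-i\big)\ge0 .
\]
\end{lemma}

\begin{proof}
As a function of $\Phi>0$, $V=t^{1/4}J_\alpha(\sqrt w)$ satisfies
\[
\frac{d^2V}{d\Phi^2}+(1+U_0)V=0,\qquad U_0=\frac{w(w+4\alpha^2)}{4t^3}>0 .
\]
By Sturm's theorem it has a zero in every interval $(v,v+\pi)$ with $v>0$. Hence $\Phi(\omega)\le\pi i$. In view of (\ref{kappa}), it remains to check that $\Phi(\omega)<\pi(i+\frac12+\min(\alpha,0))$. This is now clear for $\alpha>-\frac12$. Otherwise we use the fact that $j_{\alpha,i}$ increases with $\alpha$ \cite[\S15.6]{wat}, which gives $\Phi(\omega)\le j_{\alpha,i}\le j_{-1/2,i}=\pi(i-\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
The function $y=(1-x)^{\alpha/2}(1+x)^{\beta/2}P_k^{(\alpha,\beta)}(x)$ satisfies, in the variable $z=(1-x)/(1+x)$,
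\[
(z\,d/dz)^2y+(F+G)y=0 .
\]
By (\ref{defZ}), $F(Z)E^2=t/4$. So the substitution $Y=E^{-1/2}y(Z)$ turns this equation into (\ref{ode}) with $s=1$. By Lemma \ref{am}, $w^{-\alpha/2}Y$ is analytic and nonzero at the origin, and so $Y$ is a multiple of $Y_1$. As $Z$ increases from $0$, it takes the $i$th zero of $Y_1$ to $(1-x_{k+1-i})/(1+x_{k+1-i})$. Lemma \ref{loc} gives $\omega<W$, and Lemma \ref{env} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size} in the Jacobi case]
(i) The function ${}_2F_1(\frac12,\frac12;1;u)$ is positive for $0\le u<1$ and solves $(z\,d/dz)^2y+Gy=0$. Multiplied by $E^{-1/2}$, it provides the solution required in Lemma \ref{gev}. We apply that lemma with $\omega=j_{\alpha,i}^2$ and $\eta=(\delta/24)^2$.

For $0\le t\le T$ we have $Wt/T\le w\le W$. Inserting this in the definition of $\Phi$ gives $T^{3/2}/W\le3\pi\kappa$ and
\[
\Phi(v')-\Phi(v)\le3\pi\kappa\sqrt{(v'-v)/T},\qquad \alpha^2\le v\le v'\le W .
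\]
As $\kappa\le2k$, a step of length $\eta T$ changes $\Phi$ by at most $\pi\kappa\delta/8\le\pi\delta k/4$. By Lemma \ref{loc}, $\Phi(W)-\Phi(\omega)>\pi(N+\delta k)$. Hence $\omega_1<\omega_2$ and
\[
\Lambda\ge2\pi(N+\delta k/2)\ge2\pi N(1+\delta/2).
\]
The factor $(1+\delta/2)^{2n}$ absorbs $n^2$. So (\ref{gap}) will follow once we show that
\begin{equation}\label{last}
\log\big(Z(\omega')/Z(\omega)\big)\le C(1-z_-/z_+).
\end{equation}

Since $Z$ has nonnegative coefficients, $\log Z$ is convex in $\log w$, that is, $E$ is nondecreasing. Also $\sqrt F=R\sin\varphi/(4r)$ and $E=\sqrt t/(2\sqrt F)$. Therefore
\[
\log\frac{Z(\omega')}{Z(\omega)}\le\frac TW\,E(\omega_2)\le\frac{6\pi\kappa r}{R\,\sin\varphi(\omega_2)} .
\]
As $g$ is nondecreasing and $\varphi\to\pi$ for $w\to W$, we have $\varphi(\omega_2)\le\pi\sqrt{1-\eta}$. For a lower bound write
\[
\frac{d\Phi}{d\varphi}=\frac r2\cdot\frac{u-u_-}{u}\cdot\frac{u_+-u}{1-u},\qquad
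J=\frac{r(u_+-u_-)^2}{2u_+(1-u_-)} .
\]
Then $\frac14J\sin^2\varphi\le d\Phi/d\varphi\le J$. Integrating the left inequality over $(0,\pi)$ gives $J\le8\kappa$. Since $\Phi(\omega_2)\ge\pi\kappa/2$, the right one gives $\varphi(\omega_2)\ge\pi/16$. Thus $\sin\varphi(\omega_2)$ is bounded below in terms of $\delta$.

Finally, put $R_1=r^2-\alpha^2-\beta^2$, so that $R_1\ge R$. Then
\[
R^2=2\kappa(r+|\alpha|+|\beta|)(R_1+2|\alpha\beta|)\ge2\kappa rR_1,
\]
and
\[
\frac{2\kappa r}{R}\le\frac R{R_1}\le\frac{2R}{R_1+R}=1-\frac{z_-}{z_+}.
\]
This proves (\ref{last}), and hence (\ref{gap}). Taking $n=\lceil\pi N\rceil$ and using Stirling's formula we obtain (\ref{expo}), because $\delta$ is arbitrary.

(ii) Put $X=\pi/(2\sqrt{c_1})$. The polynomial $Kw^l$ has nonnegative coefficients, and the leading one is $4/(2l+1)$. By (\ref{psil}), the coefficient of $w^{n-1}$ in $h_1$ is at least $\frac12X^{-2n}$. The coefficient of $w^{l-1}$ in $K\big(\frac12(D^2w^l)'\big)$ is $2l^3/(2l-1)\ge l^2$. Hence $h_n(0,s)\ge\frac12(n-1)!^2X^{-2n}$. Keeping only the term $m=n$ in (\ref{defZn}), and using $DZ\ge Z$, we get
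\[
\frac{Z_n(\omega)}{Z_0(\omega)}\ge\frac{(n-1)!^2}{2X^{2n}}\ge\frac{e^{-2X}}{2X^2}.
\]
The first inequality shows that $Z_n(\omega)\to\infty$. If $\alpha,\beta=o(k)$, then $X\sim\pi k$ by Lemma \ref{am}, and the second inequality matches (\ref{expo}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\omega=j_{\alpha,1}^2$. Here $t_1>0$ and $\kappa>1$. By (\ref{mainj}) with $n=0$,
\[
B-x_k\le2\big(u(\omega)-u_-\big)\le\tfrac12(u_+-u_-)\,t_1\,g(\omega)^2
=2u'(\alpha^2)\,t_1\,\frac{g(\omega)^2}{g(\alpha^2)^2}.
\]
Letting $t\to0$ in (\ref{ueq}) we find $2u'(\alpha^2)=\alpha^{-4/3}(1-B^2)^{2/3}(2R)^{-1/3}$. By (\ref{stj}), $g(\omega)\le g(\alpha^2)/(1-t_1/T)$. As $t^{-3/2}\Phi$ decreases and $\Phi(\omega)\le\pi$, we have $t_1/T\le\kappa^{-2/3}$.
\end{proof}

\begin{remark}
Formula (\ref{Z1}) is obtained as follows. Take $\Phi$ as the independent variable, once in (\ref{ode}) and once in the equation for $y$. This gives $4\Psi/t=U-U_0$, where
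\[
U=\frac GF+\frac{5F_1^2-4FF_2}{16F^3},\qquad F_m=(z\,d/dz)^mF .
\]
Thus $h_1=t^{-1/2}\int_0^\Phi(U-U_0)\,d\Phi$. Differentiation shows that $U$ and $U_0$ have the primitives
\[
\frac{\ell}{12\sqrt F}-\frac{5F_1}{24F^{3/2}}\qquad\mbox{and}\qquad-\frac{3t+5\alpha^2}{12\,t^{3/2}}
\]
with respect to $\Phi$. Both are odd in $\sqrt t$, so there is no constant of integration. It remains to use $Z_1=h_1DZ$ and $DZ=Z\sqrt t/(2\sqrt F)$.
\end{remark}

\begin{remark}\label{fail}
No absolute constant can serve as an upper bound for $\theta$ in (\ref{kras}). Fix $k\ge5$ and $\alpha$, and let $\beta\to-1$. Then $R_0$ stays away from zero, while
\[
(1+A_0)(1+B_0)=\frac{4(\beta+1)^2}{r^2+2\alpha+2\beta+3}.
\]
A bounded $\theta$ would therefore give $1+x_1=O((\beta+1)^{4/3})$. This contradicts the identity $\sum_l(1+x_l)^{-1}=k(k+\alpha+\beta+1)/(2\beta+2)$. In Theorem \ref{jac} this range of the parameters is accounted for by the Bessel zero.
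\end{remark}

\section{Laguerre Polynomials}

We use the limit $P_k^{(\alpha,M)}(1-2x/M)\to L_k^{(\alpha)}(x)$ as $M\to\infty$ \cite[(5.3.4)]{szego}. Objects belonging to a Jacobi polynomial carry the superscript $M$. In both cases below $r=M+\nu$, and $\kappa=k+\frac12+\min(\alpha,0)$ does not depend on $M>0$.

\begin{proof}[Proof of Theorem \ref{lag} and of Theorem \ref{size} in the Laguerre case]
(i) Take the Jacobi parameters $(\alpha,M)$. Then
\[
4F^M(z/M)=\frac{(r^2-M^2-\alpha^2)z/M-z^2-\alpha^2}{(1+z/M)^2}\to4F(z),\qquad G^M(z/M)\to0 .
\]
In particular $\int_{z_-}^{z_+}\sqrt F\,dz/z=\pi\kappa$. So $\Phi$, $T$ and $t_i$ are the same as in the Jacobi case, and $t_i<T$. By (\ref{defZ}), $MZ^M(t)\to Z(t)$ for $0<t<T$.

The functions $MZ^M$ are power series in $w$ with nonnegative coefficients. Hence they are locally bounded in $|w|<W$, and by Vitali's theorem they converge there locally uniformly. Their limit $Z$ is absolutely monotone, and $Z'>0$ at $t=0$ by (\ref{defZ}). Therefore $E^M\to E\ne0$ uniformly in a complex neighbourhood of the segment joining $t=0$ to $t=t_i$. Formulas (\ref{defPsi})--(\ref{defZn}) now give $MZ_n^M(t_i)\to Z_n(t_i)$ for every $n$.

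The middle term of (\ref{mainj}), multiplied by $M$, tends to the Laguerre zero $x_i$. Also $z_-^M/z_+^M\to z_-/z_+$. Thus (\ref{mainj}) and (\ref{gap}) pass to the limit.

(ii) Take the Jacobi parameters $(M,\alpha)$. This time $F^M(Mz)\to F(z)$ and $G^M(Mz)\to0$. The middle term of (\ref{mainj}), divided by $M$, tends to $1/x_{k+1-i}$.

Put $\rho=M^{2/3}$, $t=\rho^2\tilde t$ and $w=\rho^3\tilde w$. This change preserves $\Phi$, and
\[
D=\rho\tilde D,\qquad \Psi=\rho^2\tilde\Psi,\qquad h_n=\rho^{-1}\tilde h_n .
\]
So it preserves every $Z_n$. Here $\tilde w=1+\tilde t/\rho\to1$. The classical formula $j_{M,i}=M+(2^{-1/3}a_i+o(1))M^{1/3}$, see \cite{qw}, gives $\tilde t_i^{\,M}\to4^{1/3}a_i=t_i$.

The substitution $z\mapsto1/z$ shows that $\Phi(T)=\pi\kappa$, as in (i). By Lemma \ref{loc}, $\Phi(t_i)\le\pi i<\pi\kappa$, and so $t_i<T$. The functions $Z^M/M$ are power series in $\tilde t$ with nonnegative coefficients, and by (\ref{defZ}) they converge to $Z$ on $(0,T)$. Hence they converge locally uniformly in $|\tilde t|<T$. As $Z$ and $Z'$ are positive on $[0,T)$, we conclude as before that $Z_n^M(t_i^M)/M\to Z_n(t_i)$. Again (\ref{mainj}) and (\ref{gap}) pass to the limit.

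In both cases (\ref{expo}) follows from (\ref{gap}) as in Section 3.
\end{proof}

\end{document}
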